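\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Kb}{\overline{K}}

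\begin{document}
\setcounter{tocdepth}{1}

\title[Birational Automorphism and Cohomology]{Birational Automorphism and
Cohomology:\ Complete intersections in any projective manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a general complete intersection of very ample divisors in an arbitrary
complex projective manifold. When $X$ is of general type, we show that it has no
nontrivial birational automorphisms unless a fibration of the ambient manifold has
degree one or two on $X$, and we compute the group in these two cases. More
generally, if $X$ is very general of dimension at least two and the adjoint class is
pseudoeffective, then every nontrivial birational automorphism moves the big cone of
the ambient manifold off itself in $\HH^2(X,\BR)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper contains two theorems on the birational automorphisms of a general
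complete intersection in an arbitrary smooth projective variety. The first determines
the group when the complete intersection is of general type. The second concerns the
action on cohomology, and covers Calabi--Yau varieties as well.

Matsumura and Monsky~\cite{MM} showed that a generic complex hypersurface of
dimension at least $2$ and degree at least $3$ has no nontrivial automorphisms. Chen,
Pan and Zhang~\cite{CPZ} extended this to linear automorphisms of complete
intersections in projective space, apart from intersections of two quadrics, and
deduced that automorphisms act faithfully on cohomology. For positive characteristic
see~\cite{LZ,Cui}. The closest earlier result for other ambient varieties is the
following one~\cite[Theorem~1.4]{LZ}.

\begin{theorem}[Lyu and Zhang]\label{thm:LZ}
Let $Y$ be a smooth complex projective variety and $L$ a very ample line bundle such
that $K_Y+L$ is also very ample. Then a general member of $|L|$ has no nontrivial
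automorphisms.
\end{theorem}

The proof in~\cite{LZ} uses monodromy to reduce to an involution acting by $-1$ on
the vanishing cohomology, and then uses the canonical embedding. It therefore needs
many holomorphic forms. Some hypothesis is certainly necessary, since every
hyperplane section of a conic bundle carries a birational involution. We shall find
all the exceptions.

Throughout, $Y$ is a smooth connected complex projective variety of dimension $n+c$,
where $n,c\ge 1$. For $1\le i\le c$, let $L_i$ be a line bundle and
$V_i\subset\HH^0(Y,L_i)$ a subspace which embeds $Y$. We put
\[
X=X_1\cap\dots\cap X_c\quad (X_i\in|V_i|),\qquad D=K_Y+L_1+\dots+L_c .
\]

\begin{definition}
A \emph{fibration of degree $\delta$} is a dominant rational map
$\psi\colon Y\dashrightarrow B$ with $\dim B=n$, such that the closure $F$ of a
general fiber is irreducible and $L_1\cdots L_c\cdot F=\delta$.
\end{definition}

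Such a fibration restricts to a map of degree $\delta$ on a general $X$. When $c=1$,
fibrations of degree $1$ and $2$ are fibrations in lines and in conics.

\begin{theorem}\label{thm:bir}
Let $X$ be general, and suppose that it is of general type.
\begin{enumerate}
\item If $Y$ has a fibration of degree $1$, then $X$ is birational to its base $B$,
so that $\Bir(X)\cong\Bir(B)$.
\item If $Y$ has a fibration of degree $2$, then $\Bir(X)\cong\BZ/2\BZ$.
\item In all other cases $\Bir(X)=\{1\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
No positivity beyond very ampleness is assumed, the linear systems need not be
complete, and nothing is required of the geometric genus of $X$. The group is trivial
whenever $D$ is big, and in particular for every $Y$ which is not uniruled. The
theorem should also be compared with
\begin{itemize}
\item the classification of surfaces with a hyperelliptic hyperplane section, begun
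by Castelnuovo and completed by Sommese and Van de Ven~\cite{SV}, in which scrolls
and conic bundles play the same role;
\item Quedo's criterion~\cite{Que} for automorphisms of a hypersurface to extend to
the ambient variety, which requires the degree of the hypersurface to exceed those of
the equations of the ambient variety.
\end{itemize}
\end{remark}

If $X$ is not of general type, $\Bir(X)$ may be infinite even for very general $X$.
Our second theorem shows that it is nevertheless detected by cohomology, in a strong
sense. For $\sigma\in\Bir(X)$, we write $\sigma^*$ for the pullback of divisor
classes, computed on the domain of definition of $\sigma$.

\begin{theorem}\label{thm:coh}
Suppose that $n\ge2$ and that $D$ is pseudoeffective. The latter holds whenever $X$
is not uniruled and $Y$ has no fibration of degree $1$. Let $X$ be very general and
$\sigma\in\Bir(X)$. If
\[
\sigma^*(A|_X)=A'|_X\quad\text{in }\HH^2(X,\BR)
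\]
for some big class $A$ and some pseudoeffective class $A'$ in $N^1(Y)_\BR$, then
$\sigma=\mathrm{Id}$. In particular, only the identity acts trivially on
$\HH^2(X,\BQ)$.
\end{theorem}

\begin{corollary}\label{cor:cy}
Let $Y$ be a Fano manifold of dimension at least $3$ with $-K_Y$ very ample, and let
$X\in|-K_Y|$ be very general. Then the translates of the big cone of $Y$ by the
elements of $\Bir(X)$ are pairwise disjoint in $N^1(X)_\BR$. If $\dim X\ge3$, then
$\Aut(X)=\{1\}$.
\end{corollary}

The cone cannot be enlarged in general. For $Y=(\PP^1)^{n+1}$ with $n\ge 3$, Cantat
and Oguiso~\cite{CO} showed that $\Bir(X)$ is a free product of $n+1$ groups of order
$2$, and that the effective cone of $Y$ is a fundamental domain for its action on the
movable effective cone of $X$.

Our results have two limitations. They say nothing about uniruled $X$, so they do not
recover the Fano cases of~\cite{CPZ}. They also concern general members, whereas the
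faithfulness theorem of~\cite{CPZ} applies to all smooth ones.

The method is to fix a point $y\in Y$, to move $X$ in a pencil through $y$, and to
follow the point $\sigma(y)$. The ramification formula on the total space of the
family shows that this point traces a curve on which $D$ has nonpositive degree. So
if $D$ is big the point cannot move, and then it must be $y$ itself. Deformations of
$X$ fixing a point were used infinitesimally by Ein~\cite{Ein} and Voisin~\cite{Voi}
to study subvarieties. Bricalli and Pirola~\cite{BP} use Lefschetz pencils in the
related problem of maximal variation.

The paper is arranged as follows. Section~\ref{sec:constant} contains the
ramification argument. In Section~\ref{sec:adjoint} we use the minimal model program
to describe the cases where $D$ is not big, and we prove Theorem~\ref{thm:bir}.
Theorem~\ref{thm:coh} and its corollary are proved in Section~\ref{sec:coh}. The
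appendix treats positive characteristic.

\section{Constant Sections and Ramification}\label{sec:constant}

In this section $c=1$ and we drop the indices, so that $D=K_Y+L$. Let $P=|V|$,
$r=\dim P$ and $K=\BC(P)$. For $y\in Y$, let $P_y\subset P$ be the hyperplane of
members passing through $y$. The universal member $\X_P\subset Y\times P$ is a
projective bundle over $Y$ with fibers $P_y$.

We work with the geometric generic member $X_{\Kb}$. This is the same as working with
a very general one. Indeed, let $k_0\subset\BC$ be a countable algebraically closed
field over which $Y$, $L$ and $V$ are defined. If $[X]\in P(\BC)$ lies on no proper
subvariety defined over $k_0$, then some $k_0$-isomorphism $\BC\cong\Kb$ identifies
$X\subset Y$ with $X_{\Kb}\subset Y_{\Kb}$.

\begin{situation}\label{sit}
Let $\sigma\in\Bir(X_{\Kb})$. It is defined over a finite extension of $K$. Let
$\nu\colon T\to P$ be the normalization of $P$ in this extension. Put
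$\X=\X_P\times_PT$, with projections $g\colon\X\to Y$ and $\pi\colon\X\to T$. The
morphism $\pi$ is flat with geometrically integral generic fiber, so $\X$ is a
variety. We regard $\sigma$ as a birational self-map of $\X$ over $T$, and we set
\[
f=g\circ\sigma\colon\X\dashrightarrow Y .
\]
Outside a closed subset of codimension at least $2$ in $P$, the members of $|V|$ have
at worst ordinary double points~\cite{Kat}. So we can choose a smooth open subset
$T^\circ\subset T$, with complement of codimension at least $2$, over which the
fibers of $\pi$ have at worst ordinary double points. Put
$\X^\circ=\pi^{-1}(T^\circ)$. The locus $\Sigma\subset\X^\circ$ where $\pi$ is not
smooth has dimension at most $r-1$, while $\dim\X^\circ=r+n$. Hence the hypersurface
$\X^\circ\subset Y\times T^\circ$ is normal. By adjunction,
\begin{equation}\label{eq:adj}
K_{\X^\circ}\sim g^*D+\pi^*M,\qquad M=K_{T^\circ}+\nu^*\CO(1).
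\end{equation}
Let $U\subset\X^\circ$ be the domain of definition of $f$. Its complement in $\X$ has
codimension at least $2$, and $\sigma=(f,\pi)\colon U\to\X^\circ$ is a morphism.
\end{situation}

\begin{proposition}\label{prop:ram}
There is an effective Cartier divisor $R$ on $U$ such that
\begin{equation}\label{eq:ram}
g^*D\sim f^*D+R .
\end{equation}
If $n\ge2$, every prime divisor of $U$ contracted by $\sigma$ is a component of $R$.
\end{proposition}

\begin{proof}
Pullback of top forms is a nonzero rational section of the line bundle
$\omega_U\otimes\sigma^*\omega_{\X^\circ}^{-1}$. Let $R$ be its divisor. Since
$\pi\circ\sigma=\pi$, the term $\pi^*M$ in~\eqref{eq:adj} cancels, and we
get~\eqref{eq:ram}.

Let $E\subset U$ be a prime divisor and let $Z$ be the closure of $\sigma(E)$. We
bound the coefficient of $E$ in $R$ from below. We use the fact that a wedge product
of forms $d\varphi/\varphi$, with $\varphi$ a nonzero rational function, has at most
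a simple pole along $E$.

Suppose that $Z\not\subset\Sigma$, and let $k$ be the codimension of $Z$. At a
general point of $Z$, choose local coordinates $z_i$ on $\X^\circ$ such that
$z_1,\dots,z_k$ vanish on $Z$. Then $\omega_{\X^\circ}$ is generated by
\[
z_1\cdots z_k\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_k}{z_k}
\wedge dz_{k+1}\wedge\dots\wedge dz_{r+n},
\]
whose pullback has order at least $k-1$ along $E$.

Suppose that $Z\subset\Sigma$. Near a general point of $Z$, the variety $\X^\circ$ is
given \'etale locally by an equation $x_0x_1=h$, where $h$ is a function on a smooth
variety $Q$ of dimension $r+n-1$. Orders of forms do not change under \'etale base
change, so we may use this description. The image of $Z$ in $Q$ has codimension at
least $n$. At a general point of this image we can therefore choose coordinates $z_i$
on $Q$ such that $z_1,\dots,z_n$ vanish on it. Now $\omega_{\X^\circ}$ is generated by
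\[
z_1\cdots z_n\,\frac{dx_0}{x_0}\wedge\frac{dz_1}{z_1}\wedge\dots\wedge
\frac{dz_n}{z_n}\wedge dz_{n+1}\wedge\dots\wedge dz_{r+n-1},
\]
whose pullback has order at least $n-1$ along $E$. Both assertions follow.
\end{proof}

A \emph{constant section} is a curve $C=\{y\}\times S\subset\X$, where $S\subset T$
is an irreducible complete curve which maps onto a line $\ell\subset P_y$. By a
\emph{general constant section through $(y,t)$} we mean one which contains $(y,t)$ and
for which $\ell$ is a general line in $P_y$ through $\nu(t)$. Such sections exist,
because the finite morphism $\nu$ onto the normal variety $P$ satisfies going down.

\begin{lemma}\label{lem:move}
Let $Z\subset\X$ be closed of codimension at least $2$. A general constant section
through a general point of $\X$ does not meet $Z$.
\end{lemma}

\begin{proof}
The image $Z'$ of $Z$ in $\X_P$ has codimension at least $2$. For general $y$, the
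set $Z'\cap P_y$ thus has codimension at least $2$ in $P_y$. A general line through a
point outside this set does not meet it.
\end{proof}

In particular, a general constant section $C$ through a general point lies in $U$,
and it is not contained in $R$. Since $g$ contracts $C$, we obtain
from~\eqref{eq:ram} the basic inequality
\begin{equation}\label{eq:basic}
f^*D\cdot C=-R\cdot C\le0 .
\end{equation}

\begin{lemma}\label{lem:fix}
Let $(y,t)\in\X$ be general. If $f$ contracts the general constant sections through
$(y,t)$, then $\sigma(y,t)=(y,t)$.
\end{lemma}

\begin{proof}
Put $y'=f(y,t)$, and let $\{y\}\times S$ be one of these sections. Then $\sigma$ maps
it to $\{y'\}\times S$, which therefore lies in $\X$. So the line $\nu(S)$ is
contained in $P_{y'}$. These lines fill a dense subset of $P_y$, whence
$P_y=P_{y'}$. As $V$ separates points, $y=y'$.
\end{proof}

\begin{proposition}\label{prop:big}
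If $D$ is big, then $\Bir(X_{\Kb})=\{1\}$.
\end{proposition}

\begin{proof}
Write $mD\sim A+E$ with $m>0$, $A$ ample and $E$ effective. Since $f$ is dominant, it
sends a general point of $\X$ outside $E$. A general constant section $C$ through
such a point has $f^*E\cdot C\ge0$, and so $f^*A\cdot C\le0$ by~\eqref{eq:basic}.
Thus $f$ contracts $C$, and Lemma~\ref{lem:fix} gives $\sigma=\mathrm{Id}$.
\end{proof}

\begin{proposition}\label{prop:conic}
Suppose that a linear subsystem of $|mD|$, for some $m>0$, defines a fibration
$\psi\colon Y\dashrightarrow B$ in conics. Then $\Bir(X_{\Kb})\cong\BZ/2\BZ$.
\end{proposition}

\begin{proof}
The map $X_{\Kb}\dashrightarrow B_{\Kb}$ has degree $2$. It suffices to show that
every $\sigma\ne\mathrm{Id}$ satisfies $\psi f=\psi g$.

Let $C$ be a general constant section through a general point. The sections defining
$\psi$ pull back to sections, not all zero, of the line bundle $f^*(mD)|_C$. This
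bundle has nonpositive degree by~\eqref{eq:basic}, so $\psi f$ is constant on $C$.
The tangent lines of these curves span $\ker dg$. Applying the same argument to
$\sigma^{-1}$, we find that at a general point of $\X$
\begin{equation}\label{eq:kernels}
\ker dg+\ker df\subset\ker d(\psi g)\cap\ker d(\psi f).
\end{equation}
The spaces $\ker dg$ and $\ker df$ have codimension $n+1$. They are different, for
otherwise $f$ would contract $C$ and Lemma~\ref{lem:fix} would give
$\sigma=\mathrm{Id}$. The two kernels on the right of~\eqref{eq:kernels} have
codimension $n$, so they coincide. Hence $\psi f$ is constant on each component of a
general fiber of $\psi g$.

For general $b\in B$, let $F_b$ be the corresponding conic, and let
$F_b^\vee\subset P$ be the quadric of hyperplanes tangent to it. By biduality,
$F_b^\vee$ determines $F_b$, and hence $b$. In particular $\nu$ is \'etale over the
generic point of $F_b^\vee$ for general $b$. Consequently
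\[
\X_b=g^{-1}(F_b)\longrightarrow T
\]
is generically a double cover, and the divisors of $T$ along which it ramifies are
exactly the components of $\nu^{-1}(F_b^\vee)$. It follows that $\X_b$ is
irreducible. Thus $\psi f=\tau\circ\psi g$ for a dominant rational self-map $\tau$
of $B$.

For general $b$, the map $\sigma$ induces a rational map
$\X_b\dashrightarrow\X_{\tau(b)}$ over $T$. So these two covers define the same
quadratic extension of $\BC(T)$. Comparing their branch divisors gives
$F_b^\vee=F_{\tau(b)}^\vee$. Therefore $\tau=\mathrm{Id}$.
\end{proof}

\section{Adjoint Fibrations}\label{sec:adjoint}

We return to arbitrary $c$.

\begin{situation}\label{sit:mmp}
Choose $\Delta\sim_\BQ L_1+\dots+L_c$ such that $(Y,\Delta)$ is klt. As $\Delta$ is
big, \cite[Theorem~1.2, Corollaries~1.3.3 and~3.9.2]{BCHM} provide a $D$-negative
birational contraction $Y\dashrightarrow Y'$ to a $\BQ$-factorial klt pair
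$(Y',\Delta')$, and a surjective morphism $\psi'\colon Y'\to B$ with connected fibers,
such that $D'=K_{Y'}+\Delta'$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $D$ is not pseudoeffective, $\dim B<\dim Y$, and $-D'$ is $\psi'$-ample;
\item[(b)] $D$ is pseudoeffective, and $D'$ is $\BQ$-linearly equivalent to the
pullback of an ample $\BQ$-divisor on $B$.
\end{enumerate}
In case (b), the composite $\psi\colon Y\dashrightarrow B$ is defined by $|mD|$ for
$m$ sufficiently divisible. Take a common resolution $p\colon W\to Y$,
$q\colon W\to Y'$. Both $K_W-p^*K_Y$ and $p^*(K_Y+\Delta)-q^*D'$ are effective and
$q$-exceptional. Hence
\[
K_W+\sum_i p^*L_i\sim_\BQ q^*D'+N,
\]
with $N$ effective and $q$-exceptional.

Now choose the $X_i$ general. For $0\le j\le c$ put $Y_j=X_1\cap\dots\cap X_j$ and
$W_j=p^{-1}(Y_j)$, where $Y_0=Y$. By Bertini's theorem, $W_j$ is smooth and
irreducible, and it maps birationally to $Y_j$ and to $q(W_j)$. Let $Y_j'$ be the
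normalization of $q(W_j)$, and let $q_j\colon W_j\to Y_j'$ be the induced morphism.
With $N_j=N|_{W_j}$, adjunction gives
\begin{equation}\label{eq:Wj}
K_{W_j}+\sum_{i>j}p^*L_i\sim_\BQ q^*D'+N_j\qquad\text{on }W_j .
\end{equation}
\end{situation}

\begin{lemma}\label{lem:exc}
The divisor $N_j$ is $q_j$-exceptional for every $j$.
\end{lemma}

\begin{proof}
This holds for $j=0$. Assume it for some $j<c$, and let
$\Theta=\sum_{i>j+1}p^*X_i|_{W_j}$. By~\eqref{eq:Wj}, the divisor
$K_{W_j}+W_{j+1}+\Theta-N_j$ is $\BQ$-linearly equivalent to a pullback from $Y_j'$.
So it is the pullback of its pushforward, which is
\[
K_{Y_j'}+q_j(W_{j+1})+q_{j*}\Theta .
\]
The different of $q_{j*}\Theta$ on the normalization $Y_{j+1}'$ of $q_j(W_{j+1})$ is
therefore
\[
(q_{j+1})_*\bigl(\Theta|_{W_{j+1}}-N_{j+1}\bigr).
\]
The different of an effective divisor is effective~\cite[Proposition~4.5]{Kol13}.
Since the $X_i$ with $i>j+1$ are general, $\Theta|_{W_{j+1}}$ and $N_{j+1}$ have no
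common component. It follows that $(q_{j+1})_*N_{j+1}=0$.
\end{proof}

\begin{proposition}\label{prop:structure}\leavevmode
\begin{enumerate}
\item If $X$ is not uniruled and $D$ is not pseudoeffective, then $\psi$ is a
fibration of degree $1$.
\item If $X$ is of general type and $D$ is pseudoeffective, then either $\psi$ is a
fibration of degree $2$, or $D|_{Y_{c-1}}$ is big.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be a general fiber of $W\to B$, and let $e=\dim F$. If $e=0$, then we are in
case (b) with $D$ big, and there is nothing to prove.

Suppose that $e>c$. Then $Y_c'\to B$ is surjective with fibers of positive dimension.
On them $D'$ is anti-ample in case (a) and trivial in case (b). So the pullback of
$D'$ to $Y_c'$ is not pseudoeffective in case (a), and is not big in case (b).
By~\eqref{eq:Wj} and Lemma~\ref{lem:exc}, the same is true of $K_{W_c}$. Thus $X$ is
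uniruled in case (a), by~\cite{BDPP}, and is not of general type in case (b). This is
contrary to our hypotheses.

We are left with $1\le e\le c$. The general fiber $G=W_{e-1}\cap F$ of $W_{e-1}\to B$
is a smooth irreducible curve, not contracted by $p$. By Lemma~\ref{lem:exc}, the
image of $N_{e-1}$ in $B$ has dimension at most $\dim W_{e-1}-2=\dim B-1$. Hence $G$
does not meet $N_{e-1}$, and~\eqref{eq:Wj} yields
\begin{equation}\label{eq:curve}
\deg K_G+\sum_{i=e}^c p^*L_i\cdot G=q^*D'\cdot G .
\end{equation}
Each term $p^*L_i\cdot G$ is a positive integer.

In case (a) the right side of~\eqref{eq:curve} is negative. This forces $e=c$ and
$p^*L_c\cdot G=1$, which proves (1).

In case (b) the right side is zero. If $e=c$, then $p^*L_c\cdot G=2$, and $\psi$ is a
fibration of degree $2$. If $e<c$, then $W_e\to B$ is generically finite. So the
general complete intersection $W_{c-1}\subset W_e$ maps generically finitely onto its
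image in $B$. Since $\psi$ is defined by $|mD|$, the divisor $D|_{Y_{c-1}}$ is big.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bir}]
Part (1) is clear. For (2) and (3) it is enough to treat very general $X$. Indeed,
the canonical model of the generic complete intersection, which exists
by~\cite{BCHM}, spreads out to a family of canonical models over a dense open subset
of $\prod|V_i|$. The groups $\Bir(X)$ are the fibers of its automorphism group
scheme. This group scheme is of finite type, so their order is constant on a smaller
dense open subset.

We regard $X$ as a very general member of the restriction of $|V_c|$ to $Y_{c-1}$.
Note that $K_{Y_{c-1}}+L_c=D|_{Y_{c-1}}$. By Bertini's theorem, a fibration of degree
$1$ or $2$ on $Y$ restricts to a fibration of $Y_{c-1}$ in lines or in conics, for
the embedding given by $V_c$.

If $Y$ has no fibration of degree $1$ or $2$, then $D|_{Y_{c-1}}$ is big by
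Proposition~\ref{prop:structure}. So (3) follows from Proposition~\ref{prop:big}.

Suppose that $Y$ has a fibration of degree $2$. Then it has none of degree $1$. For
the base of the latter would be birational to $X$, hence not uniruled, and the conics
covering $Y_{c-1}$ would have to lie in its fibers, which are lines. Thus $D$ is
pseudoeffective. Moreover $X$ has a nontrivial birational involution, so
$D|_{Y_{c-1}}$ is not big by Proposition~\ref{prop:big}. By
Proposition~\ref{prop:structure}, the map defined by $|mD|$ is a fibration of degree
$2$. Now (2) follows from Proposition~\ref{prop:conic}.
\end{proof}

\section{Automorphism and Cohomology}\label{sec:coh}

We now prove Theorem~\ref{thm:coh}. Its assertion that $D$ is pseudoeffective is
Proposition~\ref{prop:structure}(1).

For very general $X_1,\dots,X_{c-1}$, pseudoeffective classes on $Y$ restrict to
pseudoeffective classes on $Y_{c-1}$, because the classes of countably many effective
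$\BQ$-divisors are dense in the pseudoeffective cone. Big classes then restrict to
big classes. So we may replace $Y$ by $Y_{c-1}$. From now on we are in
Situation~\ref{sit}, with $n\ge2$ and $D$ pseudoeffective. We write
$\alb\colon Y\to\Alb(Y)$ for the Albanese map.

\begin{lemma}\label{lem:iso}
Let $U_0\subset U$ be the largest open subset on which $\sigma$ is an open immersion.
A general constant section $C$ through a general point lies in $U_0$, and
$\alb\circ f$ is constant on it.
\end{lemma}

\begin{proof}
We are in case (b) of Situation~\ref{sit:mmp}, so a multiple of $D$ is effective and
$f^*D\cdot C\ge0$. By~\eqref{eq:basic},
\[
f^*D\cdot C=R\cdot C=0 .
\]
Thus $C$ does not meet $R$. By Proposition~\ref{prop:ram} and the normality of
$\X^\circ$, every prime divisor of $U$ which is not a component of $R$ meets $U_0$.
So $U\setminus U_0$ is contained in the union of $R$ and a closed subset of
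codimension at least $2$. Lemma~\ref{lem:move} gives $C\subset U_0$.

Since $f^*D\cdot C=0$, the map $\psi f$ is constant on $C$. It remains to show that
$\alb$ factors rationally through $\psi$. As $\Delta'$ is big, we can write
$\Delta'\sim_\BQ\Delta''+A''$ with $(Y',\Delta'')$ klt and $A''$ ample. Then
$-(K_{Y'}+\Delta'')$ is $\psi'$-ample, and Kawamata--Viehweg vanishing gives
$R^1\psi'_*\CO_{Y'}=0$. Since $Y'$ has rational singularities, a general fiber $F$ of
$W\to B$ has $\HH^1(F,\CO_F)=0$. Hence $\alb\circ p$ contracts $F$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\mathcal{N}$ be a line bundle on $U$ whose extension to the generic fiber of
$\pi$ is numerically trivial. Let $C,C'\subset U$ be complete curves which $\pi$ maps
isomorphically onto the same curve $S\subset T^\circ$. If $\alb\circ g$ is constant
on $C$ and on $C'$, then $\mathcal{N}\cdot C=\mathcal{N}\cdot C'$.
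\end{lemma}

\begin{proof}
Replacing $\mathcal{N}$ by a power, we may assume that it is algebraically trivial on
the generic fiber. Since $n\ge2$, the Lefschetz theorem identifies the Picard variety
of that fiber with $\Pic^0(Y)_{\BC(T)}$. So $\mathcal{N}$ defines a rational map
$\lambda\colon T^\circ\dashrightarrow\Pic^0(Y)$. It is a morphism, because $T^\circ$
is smooth. Let $\mathcal{P}$ be the pullback of the Poincar\'e bundle by
\[
(\alb\circ g,\ \lambda\circ\pi)\colon U\longrightarrow\Alb(Y)\times\Pic^0(Y).
\]
Then $\mathcal{N}\otimes\mathcal{P}^{-1}$ is trivial on the generic fiber.

The fibers of $\pi$ over $T^\circ$ are connected, and they are normal because
$n\ge2$. So they are integral, and $\mathcal{N}\otimes\mathcal{P}^{-1}$ is the
pullback of a line bundle on $T^\circ$. It therefore has the same degree on $C$ and
on $C'$. Finally $\mathcal{P}$ has degree zero on both curves, since the Poincar\'e
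bundle is algebraically trivial on each $\{a\}\times\Pic^0(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
Let $C=\{y\}\times S$ be a general constant section through a very general point
$(y,t)$. We apply Lemma~\ref{lem:iso} to $\sigma$ and to $\sigma^{-1}$. It shows that
$C$ lies in $U_0\cap\sigma(U_0)$, and that
\[
C'=\sigma^{-1}(C)\subset U_0
\]
is a section over $S$ on which $\alb\circ g$ is constant. By construction, $g$
contracts $C$ and $f$ contracts $C'$.

The pairs $(A,A')\in N^1(Y)_\BR^{2}$ with $\sigma^*(A|_X)=A'|_X$ form a subspace
defined over $\BQ$. For an integral pair in it, Lemma~\ref{lem:degree} applies to
$\mathcal{N}=f^*A-g^*A'$ and gives
\begin{equation}\label{eq:balance}
f^*A\cdot C=-\,g^*A'\cdot C' .
\end{equation}
By linearity, \eqref{eq:balance} holds for every pair in the subspace.

Now let $A$ be big and $A'$ pseudoeffective. Both $f(C)$ and $g(C')$ contain very
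general points of $Y$. Hence $g^*A'\cdot C'\ge0$, and $f^*A\cdot C>0$ unless $f$
contracts $C$. By~\eqref{eq:balance}, $f$ contracts $C$. Lemma~\ref{lem:fix} shows
that $\sigma$ fixes a very general point of $\X$, so $\sigma=\mathrm{Id}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cy}]
Here $D=0$. As $K_X$ is trivial, birational automorphisms of $X$ are isomorphisms in
codimension one, and pullback is a group action on $N^1(X)_\BR$. If
$\sigma_1^*(A|_X)=\sigma_2^*(A'|_X)$ with $A$ and $A'$ big, then
Theorem~\ref{thm:coh}, applied to $\sigma_1\circ\sigma_2^{-1}$, gives
$\sigma_1=\sigma_2$.

If $\dim X\ge3$, a theorem of Koll\'ar~\cite{Kol91} says that restriction identifies
the ample cones of $Y$ and $X$. An automorphism of $X$ preserves this cone, so it is
the identity.
\end{proof}

\appendix

\section{Generic triviality over an arbitrary field}

The proof of Proposition~\ref{prop:big} uses neither Hodge theory nor resolution of
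singularities. It gives the following statement.

\begin{theorem}\label{thm:charp}
Let $Y$ be a smooth connected projective variety of dimension at least $2$ over an
algebraically closed field $k$, and let $V\subset\HH^0(Y,L)$ embed $Y$. Suppose that
\begin{enumerate}
\item $K_Y+L$ is big, and
\item outside a closed subset of codimension at least $2$, the members of $|V|$ have
at worst ordinary quadratic singularities.
\end{enumerate}
Then the geometric generic member of $|V|$ has no nontrivial birational
automorphisms.
\end{theorem}

\begin{proof}
Bertini's theorem for hyperplane sections and hypothesis (2) allow us to set up
Situation~\ref{sit}. The morphism $\nu$ may be inseparable. However, the normal
variety $T$ is smooth in codimension one because $k$ is perfect, so $T^\circ$ exists
and~\eqref{eq:adj} holds.

In every characteristic, a deformation of an ordinary quadratic singularity of
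positive dimension has \'etale locally the form $x_0x_1=h$, with $h$ independent of
$x_0$ and $x_1$~\cite[1.3.2]{Del}. Varieties over $k$ are generically smooth, so the
coordinates in the proof of Proposition~\ref{prop:ram} can be chosen as before, and
that proof is unchanged. Lemma~\ref{lem:move}, Lemma~\ref{lem:fix} and
Proposition~\ref{prop:big} involve only dimensions, incidences and intersection
numbers, and they apply as they stand.
\end{proof}

Hypothesis (2) holds whenever $Y\subset\PP^N_k$ and $V$ consists of the restrictions
of the forms of some degree $m\ge2$~\cite[Th\'eor\`eme~2.5]{Kat}. It cannot be
dropped. Let $q$ be a power of the characteristic with $q\ge n+2$, and let
$Y\subset\PP^{n+2}_k$ be the Fermat hypersurface of degree $q+1$. Then $K_Y+\CO(1)$
is ample, but every smooth hyperplane section of $Y$ is again isomorphic to a Fermat
hypersurface~\cite{Bea}.

\begin{thebibliography}{BCHM}

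\bibitem[Bea]{Bea}
A.~Beauville, \emph{Sur les hypersurfaces dont les sections hyperplanes sont \`a
module constant}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 121--133.

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models
for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDPP]{BDPP}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective
cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension},
J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BP]{BP}
D.~Bricalli and G.~P.~Pirola, \emph{On the maximal variation problem and Lefschetz
pencils}, arXiv:2606.27893.

\bibitem[CO]{CO}
S.~Cantat and K.~Oguiso, \emph{Birational automorphism groups and the movable cone
theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups},
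Amer. J. Math. \textbf{137} (2015), 1013--1044.

\bibitem[CPZ]{CPZ}
X.~Chen, X.~Pan and D.~Zhang, \emph{Automorphism and cohomology II: Complete
intersections}, arXiv preprint, November 2015.

\bibitem[Cui]{Cui}
Z.~Cui, \emph{Generic triviality of linear automorphisms of complete intersections},
arXiv:2609.17050.

\bibitem[Del]{Del}
P.~Deligne, \emph{La formule de Picard--Lefschetz}, SGA~7~II, Expos\'e~XV, Lecture
Notes in Math. \textbf{340}, Springer, 1973.

\bibitem[Ein]{Ein}
L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math.
\textbf{94} (1988), 163--169.

\bibitem[Kat]{Kat}
N.~Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA~7~II,
Expos\'e~XVII, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem[Kol91]{Kol91}
J.~Koll\'ar, appendix to C.~Borcea, \emph{Homogeneous vector bundles and families of
Calabi--Yau threefolds II}, Proc. Sympos. Pure Math. \textbf{52}, Part~2, Amer. Math.
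Soc., 1991, 83--91.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in
Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[LZ]{LZ}
R.~Lyu and D.~Zhang, \emph{Generic triviality of automorphism groups of complete
intersections}, arXiv:2404.11037.

\bibitem[MM]{MM}
H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math.
Kyoto Univ. \textbf{3} (1963/64), 347--361.

\bibitem[Que]{Que}
A.~Quedo, \emph{Automorphisms of hypersurfaces in polarized varieties},
arXiv:2610.00709.

\bibitem[SV]{SV}
A.~J.~Sommese and A.~Van de Ven, \emph{On the adjunction mapping}, Math. Ann.
\textbf{278} (1987), 593--603.

\bibitem[Voi]{Voi}
C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces},
J. Differential Geom. \textbf{44} (1996), 200--213.

\end{thebibliography}
\end{document}
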